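\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The Kodaira problem in log symplectic geometry}
\author{Claude}
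\date{Autonomous unpublished manuscript}

\begin{abstract}
Every compact K\"ahler log symplectic manifold with simple normal crossings
poles has arbitrarily small log symplectic deformations which are projective.
The corresponding statements fail for Poisson structures with a multiple polar
divisor and for log Calabi--Yau pairs.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $X$ be a compact connected K\"ahler manifold. An \emph{algebraic
approximation} of $X$ is a holomorphic family $(X_t)$ of compact complex
manifolds, parametrized by a complex manifold, such that $X_0=X$ and $X_t$ is
projective for a sequence of parameters converging to $0$. The \emph{Kodaira
problem} asks which $X$ admit one. All surfaces do (Kodaira \cite{Ko1}), and so
do all threefolds (Lin \cite{Lin}). On the other hand, Voisin \cite{Vo1} found
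counterexamples in every dimension $\ge 4$. In those dimensions the problem
must therefore be decided one class of manifolds at a time.

One class with a positive answer is that of holomorphic symplectic manifolds
(see \cite{Be,Fu,Cao}). We consider here symplectic forms with poles. Suppose
that $\dim X=2n$ and that $\Pi$ is a holomorphic Poisson structure on $X$ with
$\Pi^n\not\equiv0$. The zero divisor $D$ of $\Pi^n$ is the \emph{polar
divisor}, and $\omega=\Pi^{-1}$ is a symplectic form on $U=X\setminus D$. When
$D$ is reduced, $\omega$ is called a \emph{log symplectic} form \cite{Go}. We
solve the Kodaira problem for these manifolds, in all dimensions, when $D$ has
simple normal crossings.

\begin{thm}[Algebraic approximation]
\label{thm:main}
Let $(X,\omega)$ be a compact connected K\"ahler log symplectic manifold whose
polar divisor $D$ has simple normal crossings. Let
$(X_t,D_t,\omega_t)_{t\in\MM}$ be the family of small locally trivial
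deformations of $(X,D)$, equipped with all log symplectic forms close to
$\omega$. Then the set of $t$ for which $X_t$ is projective is dense in $\MM$.
In particular, $X$ has an algebraic approximation as a Poisson manifold.
\end{thm}

The family $\MM$ is described in Section \ref{subsec:periods}. It is
differentiably trivial, so we obtain the following consequence.

\begin{cor}
The pair $(X,D)$ is diffeomorphic to a projective log symplectic pair. In
particular, $U$ is diffeomorphic to a smooth quasi-projective variety.
\end{cor}

The proof uses both that the poles are simple and that there is a symplectic
form, rather than just a volume form. Neither hypothesis can be removed. Recall
that $(X,D)$ is a \emph{log Calabi--Yau pair} if $D$ is a reduced simple normal
crossings divisor and $K_X(D)$ is trivial.

\begin{thm}[Sharpness]
\label{thm:sharp}
\
\begin{enumerate}[(i)]
\item In every even dimension $\ge8$ there is a compact K\"ahler manifold with
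no algebraic approximation, which carries a generically symplectic Poisson
structure whose polar divisor is a multiple of a smooth hypersurface.
\item There is a compact K\"ahler log Calabi--Yau pair $(X,D)$ none of whose
small locally trivial deformations is projective.
\end{enumerate}
\end{thm}

The examples in Theorem \ref{thm:sharp} are simple adaptations of Voisin's. The
work lies in Theorem \ref{thm:main}.

Let us compare with what is known. Algebraic approximations exist for K\"ahler
manifolds with vanishing first Chern class and, more generally, with hermitian
semipositive anticanonical bundle (Cao \cite{Cao}). They also exist for log
terminal K\"ahler varieties with numerically trivial canonical class (Bakker,
Guenancia and Lehn \cite{BGL}). A reduced boundary is not covered by these
theorems, and Theorem \ref{thm:sharp}(ii) shows that it does create an
obstruction. On the Poisson side, the unobstructedness of the deformations we
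use is known \cite{Ran,LRW}, and their period map is the subject of the local
Torelli theorem of Matviichuk, Pym and Schedler \cite{MPS}. The mixed Hodge
structure of $U$ was studied by Harder \cite{Ha}. We claim no novelty for the
deformation theory. What is new, to our knowledge, is the existence of
projective fibers.

The usual way to find projective fibers is Green's density criterion
\cite[Proposition 5.20]{Vo2}. It fails for the family $\MM$ (Example
\ref{ex:green}), and we replace it by an argument in two steps. Put
\[ R:=H^2(U,\Qq)\big/\Img\bigl(H^2(X,\Qq)\to H^2(U,\Qq)\bigr), \]
and call the image $\rho(\omega)\in R\otimes\Cc$ of $[\omega]$ the
\emph{residue class}. We say that $\omega$ has \emph{Gaussian residues} if
$\rho(\omega)\in R\otimes\Qq(i)$. The first step is to reach this condition by
a small deformation. The second step is the following result.

\begin{thm}[Approximation with fixed residues]
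\label{thm:fixed}
If $\omega_{t_0}$ has Gaussian residues, then every neighborhood of $t_0$ in
$\MM$ contains a point $t$ such that $\rho(\omega_t)=\rho(\omega_{t_0})$ and
$X_t$ is projective.
\end{thm}

The role of the residues is explained by a momentum map. Let $Z$ be the deepest
stratum of $D$. A torus acts on the normal bundle of $Z$ preserving the
linearization of $\omega$. The momentum map of this action is multi-valued, and
the residue class determines its periods. When the residues are Gaussian, the
part of the momentum map which descends to $Z$ becomes a holomorphic submersion
onto a power of the elliptic curve $\Cc/\Zz[i]$. We show that Green's criterion
holds modulo the $2$-forms coming from this abelian variety. These remaining
forms are then removed by integration along the fibers of the momentum map.

We do not treat reduced polar divisors with singularities worse than simple
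normal crossings, and we leave the problem open for them.

Section \ref{sec:stratum} contains the geometry of the deepest stratum.
Theorems \ref{thm:fixed} and \ref{thm:main} are proved in Section
\ref{sec:approx}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. The
standard facts (H1)--(H3) and (D1)--(D3) from Hodge theory and deformation
theory are stated in the appendix.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The deepest stratum}
\label{sec:stratum}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $(X,D,\omega)$ is as in Theorem \ref{thm:main}, and $d=2n$ is
the dimension of $X$. Local Hamiltonian flows preserve every component of $D$,
so each component is a Poisson hypersurface. Hence $\Pi$ is a section of
$\wedge^2T_X(-\log D)$. Since $D$ is reduced, $\Pi^n$ trivializes
$\det T_X(-\log D)$. Therefore $\omega\in H^0(X,\Omega^2_X(\log D))$ defines an
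isomorphism
\begin{equation}
\label{eq:iso}
T_X(-\log D)\simeq\Omega^1_X(\log D),
\end{equation}
and $\Omega:=\omega^n$ trivializes $K_X(D)$.

Let $k$ be the largest number of components of $D$ through a point of $X$. The
points lying on $k$ components form a compact submanifold $Z$ of codimension
$k$, possibly disconnected, which we call the \textbf{deepest stratum}. If
$D=\emptyset$, then $Z=X$. Logarithmic vector fields are tangent to $Z$, so $Z$
is a Poisson submanifold. We denote its Poisson tensor by $\Pi_Z$. The iterated
residue $\Res\Omega$ is a nowhere vanishing holomorphic form of top degree on
$Z$, so $K_Z$ is trivial.

\subsection{Restriction of Hodge types}

We first show that a real class of degree two on $X$ is of type $(1,1)$ as soon
as its restriction to $Z$ is. Only the volume form is needed here.

\begin{prop}
\label{prop:injective}
The restriction map $H^{0,2}(X)\to H^{0,2}(Z)$ is injective.
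\end{prop}

\begin{proof}
We use the Deligne splitting (H2). By (H1), the space
\[ F^dH^d(U,\Cc)=H^0(X,K_X(D))=\bigoplus_q I^{d,q}H^d(U,\Cc) \]
is the line spanned by $[\Omega]$. So $[\Omega]\in I^{d,q}$ for a single $q$.
By (H3), $\Res[\Omega]$ is a non-zero class of type $(d,k)$ in
$H^{d-k}(Z)(-k)$. Hence $q=k$.

Let $0\neq a\in H^{0,2}(X)=H^2(X,\OO_X)$. By (H1), the product
$[\Omega]\cup a|_U$ lies in
\[ F^dH^{d+2}(U,\Cc)=H^2(X,K_X(D)), \]
and it is the image of $a$ under the isomorphism $\Omega:\OO_X\to K_X(D)$. In
particular, it is non-zero. By (H2) it belongs to $I^{d,k+2}$, so it does not
belong to $W_{d+k+1}H^{d+2}(U,\Cc)$. By (H3) the latter space is the kernel of
$\Res$. Thus
\[ 0\ne\Res\bigl([\Omega]\cup a|_U\bigr)=\pm\Res[\Omega]\cup a|_Z, \]
and $a|_Z\neq0$.
\end{proof}

\subsection{The symplectic leaves of the deepest stratum}

The next result shows that the symplectic foliation of $Z$ is cut out by global
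$1$-forms, and that these can be read off from the residue class.

\begin{prop}
\label{prop:conormal}
Let $Y$ be a connected component of $Z$. There is a subspace
$N_Y\subset H^0(Y,\Omega^1_Y)\subset H^1(Y,\Cc)$ such that:
\begin{enumerate}[(i)]
\item For each $y\in Y$, evaluation at $y$ maps $N_Y$ isomorphically onto the
kernel of $\Pi_Z^\sharp:T_y^*Y\to T_yY$.
\item If $\omega$ has Gaussian residues, then $N_Y$ is defined over $\Qq(i)$.
\item In a locally trivial deformation along which $\rho(\omega)$ is constant,
the subspace $N_Y\subset H^1(Y,\Cc)$ is constant.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D_1,\dots,D_k$ be the components of $D$ containing $Y$. No other component
meets $Y$. We use local coordinates $(z_1,\dots,z_k,w)$ with $D_j=\{z_j=0\}$.
There is an exact sequence
\[ 0\longrightarrow\Cc^k\otimes\OO_Y\longrightarrow T_X(-\log D)|_Y
\stackrel{q}{\longrightarrow}T_Y\longrightarrow0, \]
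in which the basis vector $e_j$ is sent to $z_j\partial_{z_j}$. The functions
$b(e_j,e_l):=\omega(e_j,e_l)$ are holomorphic on $Y$, hence constant. For
$v\in\Ker b$, the contraction $\iota_v\omega$ annihilates
$\Cc^k\otimes\OO_Y$. So $\iota_v\omega=q^*\alpha_v$ for a unique holomorphic
$1$-form $\alpha_v$ on $Y$, and we set
\[ N_Y:=\{\alpha_v\mid v\in\Ker b\}. \]
By \eqref{eq:iso}, $\alpha_v$ has no zeros when $v\ne0$. Since
$\Pi_Z^\sharp=q\circ\omega^{-1}\circ q^*$, a covector $\xi\in T^*_yY$ is in the
kernel of $\Pi_Z^\sharp$ exactly when $q^*\xi=\iota_v\omega$ at $y$ for some
$v\in\Cc^k$. Such a $v$ lies in $\Ker b$. This proves (i).

For the other two statements we describe $N_Y$ topologically. The normal bundle
of $Y$ is $\bigoplus_j\OO_X(D_j)|_Y$. Let $\zeta_j$ be the fiber coordinates
induced by the $z_j$. Express $\omega$ in terms of the $\d z_j/z_j$ and $\d w$,
evaluate the coefficients at $z=0$, and replace $\d z_j/z_j$ by
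$\d\zeta_j/\zeta_j$. The result is a well defined $(\Cc^*)^k$-invariant
holomorphic $2$-form $\omega^{\rm lin}$ on $\{\zeta_1\cdots\zeta_k\neq0\}$.

Choose hermitian metrics on the line bundles $\OO_X(D_j)|_Y$, and let
$p:P\to Y$ be the fiber product of their unit circle bundles. Choose a smooth
tubular neighborhood map $\phi$ for $Y$, and put
$\phi_\eps(\zeta):=\phi(\eps\zeta)$ for $\zeta\in P$. As $\eps\to0$, we have
\[ \eps^{-1}z_j\circ\phi_\eps\to\zeta_j,\qquad w\circ\phi_\eps\to w, \]
locally uniformly together with their derivatives. So for small $\eps>0$ the
maps $\phi_\eps$ take values in $U$, are mutually homotopic there, and satisfy
$\phi_\eps^*\omega\to\omega^{\rm lin}|_P$. It follows that
$\phi_\eps^*[\omega]=[\omega^{\rm lin}|_P]$.

Pulling back by the action of the $j$-th circle on $P$ and integrating over
that circle defines a map $\iota_j:H^2(P,\Qq)\to H^1(P,\Qq)$, which vanishes on
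$p^*H^2(Y,\Qq)$. As a map into $X$, $\phi_\eps$ is homotopic to $p$. Hence
$\iota_j\circ\phi_\eps^*$ descends to a rational linear map
\[ m_j:R\to H^1(P,\Qq). \]
By invariance of $\omega^{\rm lin}$, for $v=(v_1,\dots,v_k)\in\Cc^k$ we have
\[ \sum_j v_j\,m_j(\rho(\omega))=2\pi i\,[\iota_v\omega^{\rm lin}|_P]. \]
The period of this class along the $l$-th circle is $(2\pi i)^2b(v,e_l)$. So it
can lie in $p^*H^1(Y,\Cc)$ only if $v\in\Ker b$, and in that case it equals
$2\pi i\,p^*[\alpha_v]$. We conclude that
\begin{equation}
\label{eq:N}
p^*N_Y=p^*H^1(Y,\Cc)\cap\sum_{j=1}^k\Cc\, m_j(\rho(\omega)).
\end{equation}
The map $p^*$ is injective on $H^1$, because $p$ has connected fibers. Thus
\eqref{eq:N} gives (ii). In a locally trivial deformation, $P$ and $\phi_\eps$
can be chosen to depend continuously on the parameter, so $p^*$ and the $m_j$
do not vary. Thus \eqref{eq:N} also gives (iii).
\end{proof}

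We will use the notation
\[ \wedge^2N:=\bigoplus_Y\wedge^2N_Y\subset H^{2,0}(Z),\qquad
\wedge^2\overline N:=\overline{\wedge^2N}\subset H^{0,2}(Z), \]
where $Y$ runs through the components of $Z$.

\subsection{The momentum map}

Assume that $\omega$ has Gaussian residues, and let $Y$ be a component of $Z$.
By Proposition \ref{prop:conormal}(ii), $N_Y$ has a basis
$\alpha_1,\dots,\alpha_r$ with periods in $\Zz[i]$. Integrating from a base
point gives a holomorphic map
\begin{equation}
\label{eq:mu}
\mu:Y\to A:=(\Cc/\Zz[i])^r,\qquad
\mu(y)=\Bigl(\int^y\alpha_1,\dots,\int^y\alpha_r\Bigr),
\end{equation}
with $\mu^*H^{1,0}(A)=N_Y$. By Proposition \ref{prop:conormal}(i), $\mu$ is a
submersion. It is onto, since $Y$ is compact.

\begin{remark}
Pulled back to the normal bundle, $\mu$ is a momentum map for the infinitesimal
action of $\Ker b$ with respect to $\omega^{\rm lin}$. Making a momentum map
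single-valued by dividing out its periods is the idea behind the cylinder
valued momentum map of Condevaux, Dazord and Molino \cite{CDM}.
\end{remark}

\begin{prop}
\label{prop:rational}
Assume that $\omega$ has Gaussian residues. Let $\eta\in H^2(Z,\Qq)$ be such
that $\eta^{1,1}$ is a K\"ahler class and
$\eta^{0,2}\in\wedge^2\overline N$. Then $\eta^{2,0}+\eta^{0,2}$ is a rational
class.
\end{prop}

\begin{proof}
We work on one component $Y$. By hypothesis,
\[ \eta=\eta^{1,1}+\mu^*s \]
for a real class $s\in H^{2,0}(A)\oplus H^{0,2}(A)$. Let $e$ be the complex
dimension of the fibers of $\mu$. Integration along the fibers, denoted
$\mu_*$, is defined over $\Qq$ and has type $(-e,-e)$. It kills
$(\eta^{1,1})^j$ for $j<e$. The projection formula then gives
\begin{align*}
\mu_*(\eta^e)&=\mu_*\bigl((\eta^{1,1})^e\bigr)=:c,\\
\mu_*(\eta^{e+1})&=\mu_*\bigl((\eta^{1,1})^{e+1}\bigr)+(e+1)\,c\,s.
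\end{align*}
The number $c$ is rational because $\eta$ is rational, and positive because
$\eta^{1,1}$ is K\"ahler. The first summand in the second line has type
$(1,1)$. Therefore $s$ is the sum of the $(2,0)$ and $(0,2)$ components of the
rational class $\mu_*(\eta^{e+1})/((e+1)c)$.

The Hodge decomposition of $H^2(A,\Cc)$ is defined over $\Qq(i)$, so
$s\in H^2(A,\Qq(i))$. Since $s$ is real, it is rational, and so is $\mu^*s$.
\end{proof}

\subsection{A substitute for Green's criterion}

A class $x\in H^{1,1}(X)=H^1(X,\Omega_X^1)$ determines a first order
deformation $\Pi^\sharp x\in H^1(X,T_X)$. These are the deformations considered
by Hitchin \cite{Hi}. For a K\"ahler class $\kappa$, define
\[ g_\kappa:H^{1,1}(X)\to H^{0,2}(X),\qquad
g_\kappa(x)=(\Pi^\sharp x)\lrcorner\,\kappa. \]
We control the cokernel of $g_\kappa$ with a Ricci-flat metric, as one does for
manifolds with vanishing first Chern class (compare \cite{Cao}). The difference
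is that our metric lives on $Z$ and not on $X$.

\begin{prop}
\label{prop:green}
For every K\"ahler class $\kappa$ on $X$,
\[ H^{0,2}(X)=\Img g_\kappa+
\{a\in H^{0,2}(X)\mid a|_Z\in\wedge^2\overline N\}. \]
\end{prop}

\begin{proof}
Let $\delta:H^{p,q}(X)\to H^{p-1,q+1}(X)$ be contraction with
$\Pi^\sharp\kappa$, and let $\overline\delta(a):=\overline{\delta(\overline a)}$.
Since $\Pi$ is skew-symmetric, $\delta=\pm g_\kappa$ on $H^{1,1}(X)$. So the
image of
\[ B:=\delta\overline\delta:H^{0,2}(X)\to H^{0,2}(X) \]
is contained in $\Img g_\kappa$. It suffices to prove that $B$ is
diagonalizable and that every $a\in\Ker B$ satisfies
$a|_Z\in\wedge^2\overline N$.

Along the Poisson submanifold $Z$, the map $\Pi^\sharp$ factors through
$\Pi_Z^\sharp$. Hence restriction to $Z$ intertwines $\delta$ and
$\overline\delta$ with the operators defined in the same way by $\Pi_Z$ and
$\kappa|_Z$. As $K_Z$ is trivial, Yau's theorem \cite{Yau} provides a
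Ricci-flat K\"ahler form $\theta$ in the class $\kappa|_Z$. By the Bochner
principle (see \cite{Be}), all holomorphic tensor fields on $Z$ are parallel
for $\theta$. In particular $\Pi_Z^\sharp\theta$ is parallel, and
$H^{0,2}(Z)$ is the space of parallel $(0,2)$-forms. Parallel forms are
harmonic, so on them $\delta$ and $\overline\delta$ can be computed pointwise.

Fix a point $y$ in a component $Y$. There is a unitary basis
$\d w_1,\d w_2,\dots$ of $T_y^*Y$ in which
\[ \Pi_Z(y)=\sum_{l=1}^h\lambda_l\,
\partial_{w_{2l-1}}\wedge\partial_{w_{2l}},\qquad\lambda_l>0. \]
At $y$, the operator $\delta$ is the derivation of the exterior algebra given by
\[ \delta(\d w_{2l})=c\lambda_l\,\d\overline w_{2l-1},\qquad
\delta(\d w_{2l-1})=-c\lambda_l\,\d\overline w_{2l}, \]
and by zero on all $\d\overline w_j$ and on the $\d w_j$ with $j>2h$. Here
$c\ne0$ is a constant which depends only on conventions. Put
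$\nu_{2l-1}=\nu_{2l}=|c|^2\lambda_l^2$, and $\nu_j=0$ for $j>2h$. Then
$\delta\overline\delta(\d\overline w_j)=-\nu_j\,\d\overline w_j$. Since
$\delta$ kills the $\d\overline w_j$, it follows that
\[ \delta\overline\delta(\d\overline w_j\wedge\d\overline w_{j'})
=-(\nu_j+\nu_{j'})\,\d\overline w_j\wedge\d\overline w_{j'}. \]
Thus $\delta\overline\delta$ is diagonalizable on the $(0,2)$-forms at $y$. By
Proposition \ref{prop:conormal}(i), its kernel consists of the values at $y$ of
the elements of $\wedge^2\overline N_Y$.

Now restrict to $Z$ and evaluate at one point of each component. By Proposition
\ref{prop:injective}, this embeds $H^{0,2}(X)$ in a direct sum of such spaces,
compatibly with $\delta\overline\delta$. Hence $B$ is diagonalizable. If
$Ba=0$, then on each $Y$ the parallel form $a|_Y$ agrees at one point with an
element of $\wedge^2\overline N_Y$. That element is parallel too, so the two
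forms coincide.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebraic approximation}
\label{sec:approx}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now let $(X,D,\omega)$ vary. After recalling how the periods of $\omega$
move, we combine the results of the previous section to produce rational
K\"ahler classes.

\subsection{The period map}
\label{subsec:periods}

Let $(X_s,D_s)_{s\in S}$ be the Kuranishi family of locally trivial
deformations of $(X,D)$. By (D1) and (D3), we may take $S$ to be a ball over
which all fibers are K\"ahler. The family is differentiably trivial, compatibly
with the components of the divisor. We use this to identify the cohomology of
$X_s$, $U_s$ and $Z_s$ with that of $X$, $U$ and $Z$.

By (D2), the spaces $F^2_s=H^0(X_s,\Omega^2_{X_s}(\log D_s))$ form a
holomorphic vector bundle over $S$. We let $\MM$ be a small neighborhood of
$(0,\omega)$ in its total space. It parametrizes a holomorphic family
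$(X_t,D_t,\omega_t)$ of log symplectic manifolds. The \textbf{period map} is
\[ \wp:\MM\to H^2(U,\Cc),\qquad\wp(t)=[\omega_t], \]
and we write $\rho(t):=\rho(\omega_t)$. The first part of the next lemma is the
infinitesimal Torelli property (compare \cite{Be,MPS}).

\begin{lem}
\label{lem:period}
After shrinking $\MM$, the following hold at every $t\in\MM$.
\begin{enumerate}[(i)]
\item The differential $\d_t\wp$ is an isomorphism onto $F^1_tH^2(U,\Cc)$.
\item The map $\rho:\MM\to R\otimes\Cc$ is a submersion at $t$.
\item For every $x\in H^{1,1}(X_t)$ there is a vector in $\Ker\d_t\rho$ whose
Kodaira--Spencer class in $H^1(X_t,T_{X_t})$ is $\Pi_t^\sharp x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau\in T_t\MM$ have logarithmic Kodaira--Spencer class
$v\in H^1(X_t,T_{X_t}(-\log D_t))$. By (D2), $\d_t\wp(\tau)$ lies in $F^1_t$,
and
\begin{equation}
\label{eq:KS}
\d_t\wp(\tau)\bmod F^2_t=\pm\,v\lrcorner\,\omega_t
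\in H^1(X_t,\Omega^1_{X_t}(\log D_t)).
\end{equation}
On vectors tangent to the fibers of $\MM\to S$, the map $\d_t\wp$ is the
inclusion of $F^2_t$. At the base point, (D1), \eqref{eq:iso} and \eqref{eq:KS}
show that the induced map $T_0S\to F^1/F^2$ is an isomorphism. So (i) holds
there. It holds nearby, because injectivity of $\d_t\wp$ is an open condition
and $\dim F^1_t$ is constant.

By (H1), $H^2(X,\Cc)$ maps onto $H^2(U,\Cc)/F^1_t=H^2(X_t,\OO_{X_t})$.
Equivalently, $F^1_t$ maps onto $R\otimes\Cc$. Together with (i), this gives
(ii).

For (iii), use (i) to choose $\tau$ with $\d_t\wp(\tau)=x|_U$. Then
$\d_t\rho(\tau)=0$. By \eqref{eq:KS} and \eqref{eq:iso}, the image of $v$ in
$H^1(X_t,T_{X_t})$ is $\pm\Pi_t^\sharp x$. So one of $\pm\tau$ has the required
property.
\end{proof}

\subsection{Projective fibers}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
By Lemma \ref{lem:period}(ii), the fiber of $\rho$ through $t_0$ is a complex
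submanifold of $\MM$. Let $\MM_0$ be a small connected neighborhood of $t_0$ in
this fiber. Every $\omega_t$ with $t\in\MM_0$ has Gaussian residues.

Let $L\subset H^2(Z,\Qq)$ be the image of $H^2(X,\Qq)$, and fix a rational
linear section
\[ \ell:L\to H^2(X,\Qq) \]
of the restriction map. For each $t$, the space $L$ is a Hodge substructure of
$H^2(Z_t,\Qq)$, and $L_t^{0,2}$ is the image of $H^{0,2}(X_t)$. By Proposition
\ref{prop:conormal}(iii), the subspace
\[ Q:=L_\Cc\cap\wedge^2\overline N \]
does not depend on $t\in\MM_0$. It is contained in $L^{0,2}_t$ for every such
$t$, so it meets $F^1_tL_\Cc$ only in $0$. Hence the quotients
\[ \mathcal E_t:=L_\Cc\big/(F^1_tL_\Cc+Q),\qquad t\in\MM_0, \]
form a holomorphic vector bundle. Each $\kappa\in H^2(X,\Rr)$ defines a section
$\sigma_\kappa$ of this bundle, namely the class of $\kappa|_Z$. It depends
linearly on $\kappa$, and
\begin{equation}
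\label{eq:zero}
\sigma_\kappa(t)=0\iff(\kappa|_Z)^{0,2}_t\in\wedge^2\overline N.
\end{equation}

Let $\kappa_0$ be a K\"ahler class on $X_{t_0}$, so that
$\sigma_{\kappa_0}(t_0)=0$. By (D2), the derivative of $\sigma_{\kappa_0}$ at
$t_0$, along a vector with Kodaira--Spencer class $v$, is
\[ \pm(v\lrcorner\,\kappa_0)|_Z\bmod Q. \]
By Lemma \ref{lem:period}(iii), every class $v=\Pi_{t_0}^\sharp x$ occurs for a
vector tangent to $\MM_0$. Proposition \ref{prop:green} then shows that this
derivative is onto $\mathcal E_{t_0}$.

Choose rational classes $\kappa_m\in H^2(X,\Qq)$, $m\ge1$, converging to
$\kappa_0$. By the implicit function theorem, for large $m$ there are points
$t_m\in\MM_0$ with
\[ \sigma_{\kappa_m}(t_m)=0,\qquad t_m\to t_0. \]
From now on, the Hodge components of $\kappa_m$ are taken at $t_m$. By (D3),
$\kappa_m^{1,1}$ is a K\"ahler class on $X_{t_m}$ for large $m$, and hence
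$(\kappa_m|_Z)^{1,1}$ is a K\"ahler class on $Z_{t_m}$. In view of
\eqref{eq:zero}, Proposition \ref{prop:rational} applies to $\kappa_m|_Z$. It
shows that
\[ y_m:=(\kappa_m|_Z)^{2,0}+(\kappa_m|_Z)^{0,2} \]
is rational. As $y_m\in L_\Cc$, we get $y_m\in L$. Moreover $y_m\to0$, because
the Hodge decomposition is continuous in $t$ and $\kappa_0$ has type $(1,1)$ at
$t_0$.

Now consider the rational classes
\[ \kappa_m':=\kappa_m-\ell(y_m)\in H^2(X,\Qq). \]
The restriction of $\kappa_m'$ to $Z_{t_m}$ has type $(1,1)$. By Proposition
\ref{prop:injective}, $\kappa_m'$ has type $(1,1)$ on $X_{t_m}$. Since
$\kappa_m'\to\kappa_0$ and $t_m\to t_0$, it is a K\"ahler class on $X_{t_m}$
for large $m$, again by (D3). By Kodaira's embedding theorem, $X_{t_m}$ is
projective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\rho$ is open by Lemma \ref{lem:period}(ii), and $R\otimes\Qq(i)$ is
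dense in $R\otimes\Cc$. So the points with Gaussian residues are dense in
$\MM$. By Theorem \ref{thm:fixed}, each of them lies in the closure of the set
of $t$ with $X_t$ projective.
\end{proof}

\subsection{Examples}

The following two examples show why the proof has two steps.

\begin{example}[The residues must be moved]
Let $T$ be a complex torus of dimension $n$, with linear coordinates
$w_1,\dots,w_n$, and let
\[ X=T\times(\Pp^1)^n,\qquad
\omega=\sum_j\frac{\d z_j}{z_j}\wedge\d w_j. \]
Each component $Y$ of $Z$ is a copy of $T$, and $N_Y=H^{1,0}(T)$. By
Proposition \ref{prop:conormal}(iii), small deformations with the same residue
class still contain $T$. If $T$ is not projective, none of them is projective.
So the hypothesis on the residues in Theorem \ref{thm:fixed} cannot be omitted.
\end{example}

\begin{example}[Green's criterion fails]
\label{ex:green}
Let $E$ be an elliptic curve and $G$ a line bundle of non-zero degree on $E$.
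The ruled surface $\Sigma=\Pp(\OO_E\oplus G)$ is log symplectic, with poles
along its zero and infinity sections. Let $X=\Sigma^4\times K$, where $K$ is a
non-projective K3 surface. Green's criterion for the family $\MM$ would require
\[ H^1(X,T_X(-\log D))\to H^{0,2}(X)=\wedge^2H^{0,1}(E^4)\oplus H^{0,2}(K),
\qquad v\mapsto v\lrcorner\,\kappa, \]
to be onto for some K\"ahler class $\kappa$.

A class $v$ induces a first order deformation of each component $E^4\times K$
of $Z$, and the four normal line bundles extend to this deformation. So its
part $v'\in H^1(E^4,T_{E^4})$ satisfies
$v'\lrcorner\,(\d w_j\wedge\d\overline w_j)=0$ for $j=1,\dots,4$. These
equations confine $v'$ to a space of dimension $4$. The component of
$v\lrcorner\,\kappa$ in $\wedge^2H^{0,1}(E^4)$ depends only on $v'$, and that
space has dimension $6$. So the map is not onto for any $\kappa$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
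\section{Multiple poles and log Calabi--Yau pairs}
\label{sec:sharp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem \ref{thm:sharp}. We use two results of Voisin
\cite{Vo1}.
\begin{enumerate}
\item[(V1)] In every dimension $n\ge4$ there is a compact K\"ahler manifold
which is not homotopy equivalent to a projective manifold.
\item[(V2)] Let $\Gamma$ be a lattice of rank $2m\ge4$, and let $f$ be an
endomorphism of $\Gamma$ whose characteristic polynomial has simple non-real
roots and has the full symmetric group as its Galois group. Such $f$ exist.
There are complex structures on $\Gamma_\Rr$ commuting with $f$, and for none of
them is the torus $\Gamma_\Rr/\Gamma$ projective.
\end{enumerate}

\subsection{Multiple poles}

Let $V$ be an $n$-dimensional manifold as in (V1), and let
$X=\Pp(T^*V\oplus\OO_V)$ be the fiberwise projective completion of $T^*V$. It
is a K\"ahler manifold. In cotangent coordinates $(q,p)$, the vector fields
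$\partial_{q_j}$ and $\partial_{p_j}$ extend holomorphically across the
hypersurface $H$ at infinity. Hence the canonical Poisson structure
$\Pi=\sum_j\partial_{p_j}\wedge\partial_{q_j}$ extends to $X$. Its polar
divisor is $(n+1)H$.

The fibers of $X\to V$ satisfy $H^1(\Pp^n,\OO)=0$. By Kodaira's stability
theorem for fiber structures \cite{Ko2}, every small deformation $X_t$ of $X$
is fibered over a small deformation $V_t$ of $V$. If $X_t$ were projective,
then $V_t$ would be Moishezon. Being K\"ahler, $V_t$ would then be projective,
contradicting (V1). This proves Theorem \ref{thm:sharp}(i).

\subsection{Log Calabi--Yau pairs}

Take $\Gamma$ and $f$ as in (V2), and a complex structure $J_0$ commuting with
$f$. On $\Lambda=\Gamma\oplus\Gamma\oplus\Gamma^*$, whose elements we write as
$u=(x,y,\xi)$, consider the integral alternating forms
\begin{align*}
E_1(u,u')&=\xi'(x)-\xi(x'),\\
E_2(u,u')&=\xi'(y)-\xi(y'),\\
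E_3(u,u')&=\xi'(fx)-\xi(fx').
\end{align*}
They are invariant under the complex structure $J_0\oplus J_0\oplus(-J_0^*)$.
So they are the Chern classes of line bundles $G_1,G_2,G_3$ on the resulting
torus $T=\Lambda_\Rr/\Lambda$. Let $X$ be the fiber product over $T$ of the
three bundles $\Pp(\OO_T\oplus G_j)$, and let $D$ be the union of the six zero
and infinity divisors. Then $(X,D)$ is a K\"ahler log Calabi--Yau pair.

Consider a small locally trivial deformation $(X_s,D_s)$. A component of its
deepest stratum is a torus $T_s$, given by a complex structure $J$ on
$\Lambda_\Rr$. The three components of $D_s$ through $T_s$ define line bundles
on it with Chern classes $\pm E_1,\pm E_2,\pm E_3$. Hence these forms are
$J$-invariant.

In particular, the kernel $W$ of $E_2$ is $J$-stable. This kernel is the first
summand $\Gamma_\Rr$, so it defines a subtorus of $T_s$. For $x\in W$ and
$u\in\Lambda_\Rr$ we have
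\[ E_1(fJx,u)=E_3(Jx,u)=-E_3(x,Ju)=-E_1(fx,Ju)=E_1(Jfx,u). \]
Since $W\cap\Ker E_1=0$, it follows that $J$ commutes with $f$ on $W$. By (V2),
the subtorus is not projective, and therefore neither is $X_s$. This proves
Theorem \ref{thm:sharp}(ii).

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hodge theory and deformations of pairs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here $X$ is a compact K\"ahler manifold, $D$ is a reduced simple normal
crossings divisor, possibly empty, and $U=X\setminus D$. We define $k$ and $Z$
as in Section \ref{sec:stratum}.

\medskip

\noindent{\bf Mixed Hodge structures.}
The following facts are due to Deligne \cite{De}. See \cite[Chapters 3--5]{PS}
for an account which includes the K\"ahler case.

\begin{enumerate}
\item[(H1)] The groups $H^m(U,\Qq)$ carry mixed Hodge structures $(W,F)$ with
\[ \gr_F^pH^m(U,\Cc)=H^{m-p}(X,\Omega^p_X(\log D)). \]
In particular, global logarithmic forms are closed. The cup product and the
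restriction $H^m(X)\to H^m(U)$ are morphisms of mixed Hodge structures. On
$\gr_F$ they are induced by the wedge product and by the inclusion of forms.

\item[(H2)] A mixed Hodge structure has a splitting $H_\Cc=\bigoplus I^{p,q}$
with
\[ F^p=\bigoplus_{p'\ge p}I^{p',q},\qquad
W_m=\bigoplus_{p+q\le m}I^{p,q}. \]
It is functorial and compatible with tensor products, and it is the Hodge
decomposition in the pure case. In particular,
$I^{p,q}\cup I^{p',q'}\subset I^{p+p',q+q'}$ in $H^*(U,\Cc)$.

\item[(H3)] Fix an ordering of the components of $D$. The $k$-fold residue of
logarithmic forms induces a morphism of mixed Hodge structures
\[ \Res:H^m(U)\to H^{m-k}(Z)(-k) \]
with kernel $W_{m+k-1}H^m(U)$. For $a\in H^*(X)$ it satisfies
$\Res(u\cup a|_U)=\pm\Res(u)\cup a|_Z$.
\end{enumerate}

\medskip

\noindent{\bf Deformations.}
A deformation of $(X,D)$ is \emph{locally trivial} if, near each point of $X$,
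it is isomorphic to the product of the pair with the parameter space.

\begin{enumerate}
\item[(D1)] The locally trivial deformations of $(X,D)$ have a Kuranishi family
over a germ $(S,0)$, and the Kodaira--Spencer map
$T_0S\to H^1(X,T_X(-\log D))$ is an isomorphism \cite{Kaw}. If $K_X(D)$ is
trivial, then $S$ is smooth. See \cite{KKP,Ia} for projective $X$ and
\cite{LRW} for K\"ahler $X$.

\item[(D2)] In a locally trivial family of K\"ahler pairs over a ball, the
numbers $h^q(X_s,\Omega^p_{X_s}(\log D_s))$ are constant, by (H1) and
semicontinuity. The spaces $F^p_sH^m(U,\Cc)$ form holomorphic subbundles of the
trivial bundle. The derivative of a section of $F^p$ lies in $F^{p-1}$, and the
induced map $\gr_F^p\to\gr_F^{p-1}$ is, up to sign, contraction with the
logarithmic Kodaira--Spencer class. For $D=\emptyset$ this is Griffiths'
theorem; see \cite[\S1.4]{Ka} and \cite{Us} for the logarithmic case.

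\item[(D3)] Small deformations of a compact K\"ahler manifold are K\"ahler.
More precisely, if $\kappa_0$ is a K\"ahler class on $X_{s_0}$, then for $s$
near $s_0$ and $\kappa\in H^2(X,\Rr)$ near $\kappa_0$, the $(1,1)$-component of
$\kappa$ on $X_s$ is a K\"ahler class (see \cite{KS} and \cite{Vo2}).
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BGL} B.~Bakker, H.~Guenancia and C.~Lehn, Algebraic approximation and
the decomposition theorem for K\"ahler Calabi--Yau varieties, \emph{Invent.
Math.} \textbf{228} (2022).

\bibitem{Be} A.~Beauville, Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere
classe de Chern est nulle, \emph{J. Differential Geom.} \textbf{18} (1983).

\bibitem{Cao} J.~Cao, On the approximation of K\"ahler manifolds by algebraic
varieties, \emph{Math. Ann.} \textbf{363} (2015).

\bibitem{CDM} M.~Condevaux, P.~Dazord and P.~Molino, G\'eom\'etrie du moment,
\emph{Travaux du S\'eminaire Sud-Rhodanien de G\'eom\'etrie I}, Lyon, 1988.

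\bibitem{De} P.~Deligne, Th\'eorie de Hodge II, \emph{Publ. Math. IH\'ES}
\textbf{40} (1971).

\bibitem{Fu} A.~Fujiki, On primitively symplectic compact K\"ahler
$V$-manifolds of dimension four, in \emph{Classification of algebraic and
analytic manifolds}, Progr. Math. \textbf{39}, Birkh\"auser, 1983.

\bibitem{Go} R.~Goto, Rozansky--Witten invariants of log symplectic manifolds,
\emph{Contemp. Math.} \textbf{309} (2002).

\bibitem{Ha} A.~Harder, Mixed Hodge structures in log symplectic geometry,
preprint, 2020.

\bibitem{Hi} N.~Hitchin, Deformations of holomorphic Poisson manifolds,
\emph{Mosc. Math. J.} \textbf{12} (2012).

\bibitem{Ia} D.~Iacono, Deformations and obstructions of pairs $(X,D)$,
\emph{Int. Math. Res. Not.} (2015).

\bibitem{Ka} N.~Katz, Algebraic solutions of differential equations
($p$-curvature and the Hodge filtration), \emph{Invent. Math.} \textbf{18}
(1972).

\bibitem{KKP} L.~Katzarkov, M.~Kontsevich and T.~Pantev, Hodge theoretic
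aspects of mirror symmetry, \emph{Proc. Sympos. Pure Math.} \textbf{78} (2008).

\bibitem{Kaw} Y.~Kawamata, On deformations of compactifiable complex manifolds,
\emph{Math. Ann.} \textbf{235} (1978).

\bibitem{Ko1} K.~Kodaira, On compact analytic surfaces III, \emph{Ann. of
Math.} \textbf{78} (1963).

\bibitem{Ko2} K.~Kodaira, On stability of compact submanifolds of complex
manifolds, \emph{Amer. J. Math.} \textbf{85} (1963).

\bibitem{KS} K.~Kodaira and D.~C.~Spencer, On deformations of complex analytic
structures III, \emph{Ann. of Math.} \textbf{71} (1960).

\bibitem{Lin} H.-Y.~Lin, Algebraic approximations of compact K\"ahler
threefolds, arXiv:1710.01083.

\bibitem{LRW} K.~Liu, S.~Rao and X.~Wan, Geometry of logarithmic forms and
deformations of complex structures, \emph{J. Algebraic Geom.} \textbf{28}
(2019).

\bibitem{MPS} M.~Matviichuk, B.~Pym and T.~Schedler, A local Torelli theorem
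for log symplectic manifolds, arXiv:2010.08692.

\bibitem{PS} C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures},
Springer, 2008.

\bibitem{Ran} Z.~Ran, Deformations of holomorphic pseudo-symplectic Poisson
manifolds, \emph{Adv. Math.} \textbf{304} (2017).

\bibitem{Us} S.~Usui, Variation of mixed Hodge structures arising from family
of logarithmic deformations, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{16}
(1983).

\bibitem{Vo1} C.~Voisin, On the homotopy types of compact K\"ahler and complex
projective manifolds, \emph{Invent. Math.} \textbf{157} (2004).

\bibitem{Vo2} C.~Voisin, \emph{Hodge theory and complex algebraic geometry I,
II}, Cambridge University Press, 2002 and 2003. (Proposition 5.20 is in
volume II.)

\bibitem{Yau} S.-T.~Yau, On the Ricci curvature of a compact K\"ahler manifold
and the complex Monge--Amp\`ere equation I, \emph{Comm. Pure Appl. Math.}
\textbf{31} (1978).

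\end{thebibliography}

\end{document}
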